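\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\angbra}[1]{\left\langle #1\right\rangle}
\newcommand{\nbar}[1]{\overline{#1}}
\newcommand{\sdrop}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\vspan}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Face}{Face}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Completions of infinite polyhedral complexes]{Completions of infinite polyhedral complexes with vertices in the value group}
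\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a $\Gamma$-rational polyhedral complex which has recession cones in a fan $\Sigma$, and is locally finite in an open subset of the tropical toric variety of $\Sigma$, extends to a locally finite decomposition of that subset. When $\Gamma$ is dense in $\R$, the property of having vertices with coordinates in $\Gamma$ can be preserved. It follows that normal toric varieties over rank one valuation rings have normal equivariant completions without any base change, and that all open subsets of tropical toric varieties have locally finite polyhedral decompositions.
\end{abstract}

\maketitle

\section{Introduction}

This article determines which polyhedral complexes have a locally finite completion with prescribed recession cones, and shows that over a dense value group the completion can be made without enlarging the group in which the vertices have their coordinates. Fix a lattice $N$ of rank $n$ with dual $M$, and write $N_A=N\otimes_\Z A$ for a subgroup $A$ of $\R$. A fan $\Sigma$ in $N_\R$ defines a partial compactification $N_\R(\Sigma)$ of $N_\R$, the tropical toric variety, with one stratum $N(\sigma)=N_\R/\vspan\sigma$ for each $\sigma\in\Sigma$. For a polyhedron $P$ in $N_\R$ we denote its recession cone by $\rec P$ and its closure in $N_\R(\Sigma)$ by $\nbar P$. Our main theorem is as follows.

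\begin{thm}\label{thm:Main}
Let $\Gamma$ be a nontrivial subgroup of $\R$, let $\Sigma$ be a rational fan in $N_\R$, and let $U\subset N_\R(\Sigma)$ be open. Let $\Phi$ be a $\Gamma$-rational polyhedral complex which is locally finite in $U$, with $\rec P\in\Sigma$ and $\nbar P\subset U$ for all $P\in\Phi$. Both $\Sigma$ and $\Phi$ may be infinite. Then $\Phi$ is a subcomplex of a $\Gamma$-rational polyhedral complex $\nbar\Phi$ such that
\begin{itemize}
\item $\bigcup_{P\in\nbar\Phi}\nbar P=U$,
\item $\{\rec P\mid P\in\nbar\Phi\}=\{\sigma\in\Sigma\mid U\cap N(\sigma)\neq\emptyset\}$, and
\item $\nbar\Phi$ is locally finite in $U$.
\end{itemize}
If $\Gamma$ is dense in $\R$ and the vertices of $\Phi$ lie in $N_\Gamma$, then the vertices of $\nbar\Phi$ can be taken to lie in $N_\Gamma$ as well.
\end{thm}

\noindent Here \emph{$\Gamma$-rational} means cut out by finitely many inequalities $\angbra{u,x}\geq\gamma$ with $u\in M$ and $\gamma\in\Gamma$. The vertices of such a polyhedron lie in $N_{\Q\Gamma}$, where $\Q\Gamma$ is the divisible hull of $\Gamma$, but often not in $N_\Gamma$. Every hypothesis on $\Phi$ is necessary, because it is inherited from $\nbar\Phi$.

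Coles and Friedenberg \cite[Theorem 1.1]{CF} proved the existence of $\nbar\Phi$ when $\Sigma$ and $\Phi$ are finite and $U=N_\R(\Sigma)$. To obtain vertices in $N_\Gamma$, they assume that $\Phi$ already has a finite completion with vertices in $N_\Gamma$. Theorem \ref{thm:Main} removes the finiteness assumptions and the restriction on $U$, and it removes the assumption about a finite completion for every non-discrete $\Gamma$. For discrete $\Gamma$ we make no claim about vertices, and the last assertion of Theorem \ref{thm:Main} is then false in every rank $n\geq3$; see Example \ref{ex:Prism}.

The condition on vertices comes from algebraic geometry. Let $K$ be a field with a nontrivial real valuation, with valuation ring $K^\circ$ and value group $\Gamma$, and let $\T$ be a split torus over $K^\circ$ with cocharacter lattice $N$. For dense $\Gamma$, the toric scheme attached to a finite complex is of finite type exactly when the vertices are in $N_\Gamma$ \cite{Gubler,GS}. Soto \cite{Soto} showed that normal $\T$-toric varieties have equivariant completions, which need not be normal. Friedenberg \cite[Theorem 1.1]{Fri} found normal ones after a finite totally ramified extension of $K$, and over $K$ itself if $\Gamma$ is discrete or divisible. We show that the extension is never needed.

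\begin{thm}\label{thm:Toric}
Every normal $\T$-toric variety over $K^\circ$ has an equivariant open immersion into a normal $\T$-toric variety which is proper over $K^\circ$.
\end{thm}

\begin{remark}
The construction of algebraizable formal models in \cite[Theorem 1.2]{CFmodels} also uses a field extension, and it is shown there that this can be omitted whenever a normal equivariant completion exists. By Theorem \ref{thm:Toric} it can always be omitted.
\end{remark}

Theorem \ref{thm:Main} has content even when $\Phi$ is empty. Burgos Gil, Gubler, and K\"unnemann ask whether every open subset of a tropical toric variety has a locally finite polyhedral decomposition \cite[Question B]{BGK}. They prove this for simplicial fans, where they also obtain simplicial cells refining a given locally finite family \cite[Theorem C]{BGK}, and leave the general case open. We do not treat those additional properties, but we answer the question for all fans. The terminology is explained in \S\ref{subsec:Applications}.

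\begin{thm}\label{thm:Decomposition}
For any finite rational fan $\Sigma$, every open subset of $N_\R(\Sigma)$ has a locally finite decomposition into compact polyhedra which are constant towards the boundary.
\end{thm}

The method also applies to polyhedra with irrational slopes. The next result extends \cite[Theorem 1.2]{CF}, which is the case of a finite complex and $U=N_\R$.

\begin{thm}\label{thm:Polytopal}
Let $U\subset N_\R$ be open. Every polytopal complex which is supported in $U$ and locally finite in $U$ is a subcomplex of a polytopal complex which has support $U$ and is locally finite in $U$.
\end{thm}

The paper is organized as follows. In \S\ref{sec:Prelim} we set up notation and recall the known completion theorems for finite fans, which are our starting point. The proof then has three parts. In \S\ref{sec:Fine} we make the cells of a finite complex small without subdividing a given subcomplex; the outcome is Proposition \ref{prop:Fine}. In \S\ref{sec:Vertices} we move the vertices of a finite complete complex into $N_\Gamma$, again leaving a subcomplex untouched; the outcome is Proposition \ref{prop:Vertices}. In \S\ref{sec:Completions} we use these to enlarge $\Phi$ over one compact set at a time, which leads to Theorem \ref{thm:General} and to the results above.

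\section{Preliminaries}\label{sec:Prelim}

Our notation is mostly that of \cite{CF}. General references are \cite{Ziegler} for polyhedra and \cite[\S3]{Rabinoff} for tropical toric varieties.

\subsection{Polyhedral complexes}

Polyhedra are nonempty, and $F\leq P$ means that $F$ is a face of $P$. A \emph{polyhedral complex} is a set $\Pi$ of polyhedra, its \emph{cells}, which is closed under taking faces and in which two cells are disjoint or meet in a common face. Its \emph{support} $|\Pi|$ is the union of its cells, and $\Pi$ is \emph{complete} if $|\Pi|=N_\R$. A \emph{fan} is a nonempty complex of pointed cones. We use the following elementary facts.

\begin{enumerate}
\item[(P1)] If $\Psi$ is a subcomplex of $\Pi$ and $|\Psi|$ meets the relative interior of $Q\in\Pi$, then $Q\in\Psi$.
\item[(P2)] If $h\colon|\Pi|\to\R$ is affine on each cell, then the nonempty sets among $P\cap\{h\leq0\}$, $P\cap\{h=0\}$, and $P\cap\{h\geq0\}$, for $P\in\Pi$, form a complex. Its vertices are those of $\Pi$ and the points at which an edge of $\Pi$ crosses $\{h=0\}$.
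\item[(P3)] If a linear map is injective on $|\Pi|$, then the images of the cells form a complex isomorphic to $\Pi$.
\end{enumerate}

\subsection{Rationality and definability}

We treat two settings simultaneously, each consisting of a field $\F$ of slopes and a group $A$ of constants.
\begin{enumerate}
\item[(R)] $\F=\Q$ and $A=\Q\Gamma$, for a nontrivial subgroup $\Gamma$ of $\R$.
\item[(D)] $\F$ is any subfield of $\R$ and $A=\F$.
\end{enumerate}
In both, $A$ is dense in $\R$. An affine function $\angbra{u,\cdot}+a$ is \emph{definable} if $u\in M_\F$ and $a\in A$. A polyhedron is \emph{definable} if it is given by finitely many inequalities $\ell\geq0$ with $\ell$ definable. In setting (R) this is the same as being $\Gamma$-rational. Faces of definable polyhedra are definable, and by Fourier--Motzkin elimination so are their coordinate projections.

From now on $\Sigma$ denotes a countable fan whose cones are generated by vectors in $N_\F$. A rational fan is automatically countable. A \emph{$\Sigma$-complex} is a complex of definable polyhedra whose recession cones belong to $\Sigma$. Its cells are pointed, so each is the sum of its recession cone and the convex hull of its vertices.

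\subsection{Tropical toric varieties}

The space $N_\R(\Sigma)=\bigsqcup_{\sigma\in\Sigma}N(\sigma)$ is covered by the open sets $N_\R(\sigma)=\bigsqcup_{\tau\leq\sigma}N(\tau)$. Let $\pi_\tau\colon N_\R\to N(\tau)$ be the projection. Each $u\in\sigma^\vee$ extends to a continuous map $N_\R(\sigma)\to\R\cup\{\infty\}$, whose value at $\pi_\tau(x)$ is $\angbra{u,x}$ if $u\in\tau^\perp$ and $\infty$ otherwise. Any $m$ generators of $\sigma^\vee$ embed $N_\R(\sigma)$ as a closed subset of $(\R\cup\{\infty\})^m$. A subfan gives an open subspace, and $N_\R$ is dense and acts continuously by translations.

The space $N_\R(\Sigma)$ is Hausdorff; this is \cite[Lemma 2.4]{CF} for finite fans, and any two points lie in the open subspace given by a finite subfan. It is also locally compact and second countable, by the description above. If $\rec P\in\Sigma$, then $\nbar P$ is compact and
\begin{equation}\label{eq:Closure}
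\nbar P=\bigcup_{\tau\leq\rec P}\pi_\tau(P);
\end{equation}
see \cite[3.18.1 and Proposition 3.19]{Rabinoff} and \cite[Lemma 3.6]{CF}. In particular, $\nbar P$ does not change when $\Sigma$ is replaced by another fan containing $\rec P$.

A complex is \emph{locally finite in} an open set $U\subset N_\R(\Sigma)$ if each point of $U$ has a neighborhood meeting only finitely many cells. A $\Sigma$-complex is \emph{subordinate} to a family $\calU$ of open sets if the closure of each cell is contained in a member of $\calU$.

\subsection{Finite completions}

For a polyhedron $P$, let $\cone(P)\subset N_\R\times\R_{\geq0}$ be the closure of the cone over $P\times\{1\}$. If $\Psi$ is a $\Sigma$-complex, then
$$\Delta(\Psi,\Sigma):=\{\cone(P)\mid P\in\Psi\}\cup\{\sigma\times\{0\}\mid\sigma\in\Sigma\}$$
is a fan \cite[Lemma 4.6]{CF}. In setting (R), fans of this form are called \emph{$\Gamma$-admissible}. The following statement is known; compare \cite[Proposition 4.8]{CF}.

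\begin{prop}\label{prop:Finite}
If $\Sigma$ is finite and $\Psi$ is a finite $\Sigma$-complex, then there are a finite complete fan $\Sigma'\supset\Sigma$, with generators in $N_\F$, and a finite complete $\Sigma'$-complex $\Pi\supset\Psi$.
\end{prop}
\begin{proof}
In setting (R), \cite[Theorem 1.2]{Fri} says that every finite $\Gamma$-admissible fan is a subfan of a finite $\Gamma$-admissible fan with support $N_\R\times\R_{\geq0}$. In setting (D), every finite fan defined over $\F$ is a subfan of a finite complete fan defined over $\F$, by \cite[Theorem 5.4]{EI} or \cite[Theorem 5.3]{Rohrer}, and we intersect its cones with $N_\R\times\R_{\geq0}$. Apply this to $\Delta(\Psi,\Sigma)$, and let $\Sigma'$ and $\Pi$ be the slices of the result at heights $0$ and $1$.
\end{proof}

\section{Fine relative subdivisions}\label{sec:Fine}

In this section $\Pi$ is a finite $\Sigma$-complex and $\Psi$ is a subcomplex. We subdivide $\Pi$ into small cells while keeping $\Psi$ intact and keeping all recession cones in $\Sigma$. In \S\ref{subsec:Concave} we show that bounded concave functions give subdivisions with the right recession cones, and in \S\ref{subsec:Small} we choose such a function so that the cells are small. Extending a subdivision by extending a lifting function is a standard technique, see \cite{AR}, and the shape of Proposition \ref{prop:Fine} is familiar from relative simplicial approximation \cite{Zeeman}.

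\begin{example}
Let $\sigma$ be the positive quadrant in $\R^2$, let $\Pi=\Sigma=\Face(\sigma)$ be its fan of faces, and let $\Psi$ consist of the proper faces. The domains of linearity of $\min(x,y,1)$ on $\sigma$ are $\{0\leq x\leq\min(y,1)\}$, its mirror image, and $(1,1)+\sigma$. They subdivide $\sigma$ without subdividing $\Psi$, and their recession cones are faces of $\sigma$. The unbounded function $\min(x,y)$ would instead create a new recession cone along the diagonal.
\end{example}

\subsection{Bounded concave functions}\label{subsec:Concave}

\begin{defi}
A function $f\colon|\Pi|\to\R_{\geq0}$ is \emph{$\Pi$-concave} if it is bounded and its restriction to each cell is a minimum of finitely many definable affine functions. For such an $f$, let $\Pi_f$ be the collection of nonempty sets $\{x\in P\mid f(x)=\ell(x)\}$, where $P\in\Pi$ and $\ell$ is an affine function with $\ell\geq f$ on $P$.
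\end{defi}

Finite sums and minima of $\Pi$-concave functions are $\Pi$-concave.

\begin{lemma}\label{lem:Induced}
The collection $\Pi_f$ is a finite $\Sigma$-complex subdividing $\Pi$, and it contains every cell of $\Pi$ on which $f$ is affine. If $f$ is affine on a convex subset $Q$ of a cell of $\Pi$, then $Q$ lies in a cell of $\Pi_f$.
\end{lemma}
\begin{proof}
The faces of the definable polyhedra $\{(x,y)\mid x\in P,\ y\leq f(x)\}$, for $P\in\Pi$, form a finite complex. Those contained in the graph of $f$ form a subcomplex whose support is the graph, and their projections are the members of $\Pi_f$. By (P3), $\Pi_f$ is a finite definable complex subdividing $\Pi$. It clearly contains the cells on which $f$ is affine.

Let $E=\{x\in P\mid f(x)=\ell(x)\}\in\Pi_f$, and let $u$ be the linear part of $\ell$. Since $\ell\geq0$ on $P$, we have $u\in(\rec P)^\vee$. Since $\ell=f$ is bounded on $E$, we have $\rec E\subset\rec P\cap u^\perp$. Conversely, take $z\in\rec P\cap u^\perp$ and $x\in E$. On $\R_{\geq0}$ the function $t\mapsto f(x+tz)$ is concave and bounded below, hence nondecreasing. It is also at most $\ell(x+tz)=f(x)$, so it is constant and $x+tz\in E$. Thus $\rec E=\rec P\cap u^\perp$, which is a face of $\rec P$ and so belongs to $\Sigma$.

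Finally, suppose that $f$ is affine on $Q\subset P$. Choose an affine $\ell\geq f$ on $P$ which agrees with $f$ at a relative interior point of $Q$. Then $\ell-f$ vanishes on $Q$.
\end{proof}

\begin{lemma}\label{lem:Extend}
Every $\Psi$-concave function $f$ extends to a $\Pi$-concave function which is positive on $|\Pi|\sdrop|\Psi|$. In particular, there is a $\Pi$-concave function $\rho$ with zero set $|\Psi|$.
\end{lemma}
\begin{proof}
Adding cells in order of dimension, we may assume that $\Pi=\Psi\cup\{P\}$. If $P$ is a point, we assign to it any positive element of $A$. Otherwise $P\cap|\Psi|$ is the union $\partial P$ of the facets of $P$. For each facet $F$, choose a definable affine function $\lambda_F\geq0$ on $P$ with zero set $F$, and write $f|_F=\min_i\ell_{F,i}$ with each $\ell_{F,i}$ definable.

Fix $\ell=\ell_{F,i}$. Let $Q\subset P$ be a polyhedron, and let $q$ be a bounded affine function on $Q$ with $q\leq\ell$ on $Q\cap F$. We claim that $\ell+k\lambda_F\geq q$ on $Q$ for all large $k$. It is enough to compare values at the vertices of $Q$ and slopes along generators of $\rec Q$. At a vertex, either $\lambda_F>0$ or the vertex is in $F$, where $\ell\geq q$. Along a generator $z$, the slope of $q$ is zero and that of $\lambda_F$ is nonnegative. If the latter is zero, then $z\in\rec F$, and the slope of $\ell$ is nonnegative because $\ell\geq0$ on $F$. This proves the claim.

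Apply the claim to $(Q,q)=(P,0)$, and to $(Q,f|_Q)$ for each $Q\in\Psi_f$ contained in $\partial P$. We obtain a positive integer $k$ such that every $\ell_{F,i}+k\lambda_F$ is nonnegative on $P$ and is at least $f$ on $\partial P$. Choose $a\in A$ with $a>\sup f$. The function
$$\min\Bigl(a,\ \min_{F,i}\bigl(\ell_{F,i}+(k+1)\lambda_F\bigr)\Bigr)$$
is bounded on $P$, agrees with $f$ on each facet, and is positive on $P\sdrop\partial P$. It is the required extension. To obtain $\rho$, extend the zero function.
\end{proof}

\subsection{Subdivisions subordinate to a cover}\label{subsec:Small}

We first ignore $\Psi$.

\begin{lemma}\label{lem:Small}
For any open cover $\calU$ of $N_\R(\Sigma)$, there is a $\Pi$-concave function $f$ such that $\Pi_f$ is subordinate to $\calU$.
\end{lemma}
\begin{proof}
Fix $P\in\Pi$ and generators $u_1,\ldots,u_m\in M_\F$ of $(\rec P)^\vee$. They embed the compact set $\nbar P$ in $[a_0,\infty]^m$ for some $a_0\in A$. Elements $a_0<a_1<\cdots<a_r$ of $A$ divide $[a_0,\infty]$ into closed intervals, and hence divide $[a_0,\infty]^m$ into closed boxes. By the Lebesgue number lemma and the density of $A$, we can choose them so that the intersection of each box with $\nbar P$ lies in a member of $\calU$. The function
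$$f_P=\sum_{j=1}^m\sum_{i=1}^r\bigl(\min(\angbra{u_j,\cdot},a_i)-a_0\bigr)$$
is $\Face(P)$-concave. Extend it to $\Pi$ by Lemma \ref{lem:Extend}, and put $f=\sum_{P\in\Pi}f_P$.

If a sum of concave functions is affine on a convex set, then so is each summand. Hence on a cell of $\Pi_f$ contained in $P$, every $\min(\angbra{u_j,\cdot},a_i)$ is affine. Such a cell therefore lies in one box, and so does its closure.
\end{proof}

\begin{prop}\label{prop:Fine}
Let $\calU$ be an open cover of $N_\R(\Sigma)$ to which $\Psi$ is subordinate. Then $\Pi$ is subdivided by a finite $\Sigma$-complex which contains $\Psi$ and is subordinate to $\calU$.
\end{prop}
\begin{proof}
Take $\rho$ from Lemma \ref{lem:Extend} and $f$ from Lemma \ref{lem:Small}. Note that $\Psi\subset\Pi_\rho$. Let $E\in\Pi_\rho$. On $E$ the function $\rho$ is affine and bounded, so it is invariant under $\rec E$ and extends continuously to $\nbar E$. The set $E_0=E\cap\{\rho=0\}$ is either empty or a face of $E$ with the same recession cone. In the second case $E_0\in\Psi$ by (P1). By \eqref{eq:Closure}, the zero set of $\rho$ in $\nbar E$ is $\nbar{E_0}$. Since $\nbar E$ is compact, there is an $\eps>0$ such that $\nbar E\cap\{\rho\leq\eps\}$ lies in a member of $\calU$. We take one $\eps$ that works for all $E$.

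Choose a positive integer $k$ with $k\eps\geq\sup f$, and set $g=\min(k\rho,f)$. This is $\Pi$-concave and vanishes on $|\Psi|$, so $\Psi\subset\Pi_g$. Let $Q\in\Pi_g$. The functions $f-g$ and $k\rho-g$ are concave and nonnegative on $Q$. One of them vanishes at a relative interior point of $Q$, and therefore on all of $Q$. If $f=g$ on $Q$, then $Q$ lies in a cell of $\Pi_f$ by Lemma \ref{lem:Induced}. If $k\rho=g$ on $Q$, then $Q$ lies in a cell $E$ of $\Pi_\rho$, and $\rho\leq f/k\leq\eps$ on $Q$. In both cases $\nbar Q$ lies in a member of $\calU$.
\end{proof}

\section{Moving vertices into $N_\Gamma$}\label{sec:Vertices}

Throughout this section we are in setting (R) and $\Gamma$ is dense in $\R$. The vertices of a finite complete complex can be brought into $N_\Gamma$ by small parallel displacements of its cells, but these displacements also move the subcomplex $\Psi$ that we must keep. So we keep the original complex near $\Psi$, use a displaced copy away from $\Psi$, and join the two by a collar. The collar needs several layers, as the next example shows. In \S\ref{subsec:Deform} we prepare the displacements, and in \S\ref{subsec:Collar} we build the collar.

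\begin{example}
Let $\Gamma=\Z+\Z\sqrt2$. Consider the square $[-1,1]^2$ inside the rectangle $[-2,2]\times[-1-\sqrt2,1+\sqrt2]$. The segments joining corresponding corners have irrational slopes, so they do not cut the region between the two into $\Gamma$-rational trapezoids. However,
$$(1,\sqrt2)=(2-\sqrt2)\,(1,1)+(\sqrt2-1)\,(1,2).$$
We can therefore move the corners first with slopes $\pm1$ and then with slopes $\pm2$. This fills the region with two layers of $\Gamma$-rational trapezoids, all with vertices in $\Gamma^2$, and subdivides neither boundary.
\end{example}

\subsection{Deforming a complex}\label{subsec:Deform}

The decomposition in the example is an instance of the following standard consequence of toric resolution of singularities.

\begin{lemma}\label{lem:Decompose}
Let $V\subset\R^r$ be a rational linear subspace, and let $C$ be an open convex subset of $V$ which is stable under positive scaling and does not contain $0$. Every $y\in C\cap\Gamma^r$ can be written as $y=\sum_{j=1}^k\delta_j\xi_j$ with $\xi_j\in C\cap\Z^r$ and $\delta_j\in\Gamma_{>0}$.
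\end{lemma}
\begin{proof}
Choose finitely many rational points of $C$ whose convex hull contains $y$. They generate a pointed rational cone contained in $C\cup\{0\}$. By \cite[Theorem 11.1.9]{CLS}, this cone has a subdivision into cones generated by subsets of bases of the lattice $V\cap\Z^r$. So $y=\sum_j\delta_j\xi_j$, where $\delta_j>0$ and the $\xi_j\in C$ are part of a basis of $V\cap\Z^r$. Since $V\cap\Z^r$ is a direct summand of $\Z^r$, they are part of a basis of $\Z^r$. Hence each $\delta_j$ is an integer combination of the coordinates of $y$.
\end{proof}

Let $\Pi$ be a finite complete $\Sigma$-complex. Choose $u_1,\ldots,u_r\in M$, a point $\beta^0\in\Gamma^r$, and subsets $I_P\subset\{1,\ldots,r\}$ such that $P=P(\beta^0)$ for all $P\in\Pi$, where
$$P(\beta):=\{x\in N_\R\mid\angbra{u_i,x}\geq\beta_i\text{ for }i\in I_P\}.$$
We also set $\emptyset(\beta)=\emptyset$. Let $V_0$ be the smallest rational linear subspace of $\R^r$ containing $\beta^0$. The next lemma is a local form of Friedenberg's combinatorial noetherian reduction \cite[Theorem 1.3]{Fri}.

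\begin{lemma}\label{lem:Deform}
The following hold for all $\beta$ in a neighborhood of $\beta^0$ in $V_0$.
\begin{enumerate}
\item If turning some of the inequalities defining $P$ into equalities gives $F$, a face or the empty set, then doing the same for $P(\beta)$ gives $F(\beta)$. Also $P(\beta)\cap Q(\beta)=(P\cap Q)(\beta)$ for $P,Q\in\Pi$.
\item The map $P\mapsto P(\beta)$ is an isomorphism from $\Pi$ to a complete complex. We have $\rec P(\beta)=\rec P$, and the affine hulls of $P(\beta)$ and $P$ are translates of each other.
\item For each vertex $v$, the map $\beta\mapsto v(\beta)$ is the restriction of a rational linear map $V_0\to N_\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that a sign vector in $\{-,0,+\}^r$ \emph{occurs for $\beta$} if it is the vector of signs of $(\angbra{u_i,x}-\beta_i)_i$ for some $x\in N_\R$. By Fourier--Motzkin elimination, the set of sign vectors occurring for $\beta$ is determined by the signs of finitely many rational linear forms in $\beta$. Such a form either vanishes on $V_0$ or is nonzero at $\beta^0$. So the same sign vectors occur for all $\beta\in V_0$ near $\beta^0$.

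Each set in (1) consists of the points whose sign vector belongs to a list that does not depend on $\beta$. Any equality, inclusion, emptiness, or covering statement about these sets therefore holds for $\beta$ if and only if it holds for $\beta^0$. This gives (1) and the first sentence of (2). The recession cone depends only on the $u_i$ with $i\in I_P$. The affine hull of $P(\beta)$ is cut out by the equations $\angbra{u_i,x}=\beta_i$, $i\in I_P$, which hold on all of $P(\beta)$, and the set of these indices is independent of $\beta$. This completes (2), and (3) follows by solving the equations for a vertex.
\end{proof}

\subsection{Building the collar}\label{subsec:Collar}

\begin{prop}\label{prop:Vertices}
Let $\Pi$ be a finite complete $\Sigma$-complex subordinate to a family $\calU$ of open subsets of $N_\R(\Sigma)$. Let $\Psi\subset\Pi$ be a subcomplex whose vertices lie in $N_\Gamma$. Then there is a finite complete $\Sigma$-complex $\Pi'\supset\Psi$ which is subordinate to $\calU$ and has all of its vertices in $N_\Gamma$.
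\end{prop}
\begin{proof}
\emph{Step 1: a hypersurface around $\Psi$.}
Take $\rho$ from Lemma \ref{lem:Extend} and replace $\Pi$ by $\Pi_\rho$, which preserves the hypotheses. After multiplying $\rho$ by a positive integer, we have
$$\rho|_P=\angbra{w_P,\cdot}+a_P\qquad\text{with }w_P\in M\cap(\rec P)^\perp\text{ and }a_P\in\Gamma$$
for each $P\in\Pi$. Call a vertex of $\Pi$ \emph{inner} if it belongs to $\Psi$ and \emph{outer} otherwise. Thus $\rho$ is zero at inner vertices and positive at outer ones. Call an edge \emph{mixed} if it joins an inner vertex to an outer vertex. For a mixed edge $e$, let $v_e$ be its inner vertex, and let $d_e\in N_\Q$ be the vector parallel to $e$ with $\angbra{w_e,d_e}=1$.

For every positive integer $m$ the group $m\Gamma$ is dense. So we can choose $t\in\Gamma_{>0}$, smaller than the value of $\rho$ at each outer vertex, such that $td_e\in N_\Gamma$ for all mixed edges $e$. Then $\rho-t$ is negative at inner vertices and positive at outer vertices, and it vanishes on a mixed edge $e$ at the point $v_e+td_e\in N_\Gamma$.

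\emph{Step 2: deforming the complex and the hypersurface together.}
We use the notation of Lemma \ref{lem:Deform}. Let $V\subset\R^r\times\R^\Pi$ be the set of $b=(\beta,(c_P)_{P\in\Pi})$ such that $\beta\in V_0$ and
$$\angbra{w_P,v(\beta)}+c_P=\angbra{w_v,v(\beta)}+c_v\qquad\text{for every }P\in\Pi\text{ and vertex }v\leq P.$$
This is a rational linear subspace. It contains the point $b_0=(\beta^0,(a_P-t)_P)$, whose coordinates are in $\Gamma$, and the vector $(0,(-1,\ldots,-1))$. We write $P(b)$ for $P(\beta)$, regard each $c_P$ as a linear form on $V$, and give $V$ the supremum norm.

Let $B=\{b\in V\mid\|b-b_0\|<2\eps\}$, with $\eps$ so small that Lemma \ref{lem:Deform} applies on $B$. For $b\in B$, define $h_b\colon N_\R\to\R$ by $h_b=\angbra{w_P,\cdot}+c_P(b)$ on $P(b)$. This is well defined: if $F\leq P$, then the formulas for $F$ and $P$ agree at the vertices of $F(b)$, and both are invariant under $\rec F$. Note that $h_{b_0}=\rho-t$.

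By compactness and the continuity of translation, there is a closed ball $D$ around $0$ in $N_\R$ such that each compact set $\nbar P+D$ lies in a member of $\calU$. Decrease $\eps$ so that, for all $b\in B$,
\begin{enumerate}
\item[(a)] $h_b(v(b))$ is negative for inner $v$ and positive for outer $v$, and
\item[(b)] $v(b)\in v+D$ for all vertices $v$, and hence $P(b)\subset P+D$ for all $P\in\Pi$.
\end{enumerate}
For a mixed edge $e$, the function $h_b$ has exactly one zero on $e(b)$. Since $e(b)$ is parallel to $e$, this zero is
$$x_e(b)=v_e(b)-\bigl(\angbra{w_{v_e},v_e(b)}+c_{v_e}(b)\bigr)d_e.$$
The formula defines a rational linear map $x_e\colon V\to N_\R$, and $x_e(b_0)=v_e+td_e\in N_\Gamma$.

\emph{Step 3: a path of deformations.}
Consider the open convex cone
$$C=\{\xi\in V\mid c_P(\xi)<-\|\xi\|/2\text{ for all }P\in\Pi\}.$$
It contains $(0,(-1,\ldots,-1))$ and does not contain $0$. Let $m$ be a common denominator for the matrices of all the rational linear maps $v(\cdot)$ and $x_e(\cdot)$, extended to $\R^r\times\R^\Pi$. The points of $V$ with coordinates in $m\Gamma$ are dense in $V$, because $V$ has a basis of integer vectors. So we can choose such a point $b_*$ with $y:=b_*-b_0\in C$ and $\|y\|<\eps$. Then
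\begin{equation}\label{eq:Outer}
v(b_*)\in N_\Gamma\qquad\text{for every vertex }v,
\end{equation}
and likewise $x_e(b_*)\in N_\Gamma$ for every mixed edge $e$.

Thus $y$ has coordinates in $\Gamma$, and $x_e(y)=x_e(b_*)-x_e(b_0)\in N_\Gamma$. Apply Lemma \ref{lem:Decompose} to the images of $V$, $C$, and $y$ under the rational linear embedding $b\mapsto(b,(x_e(b))_e)$. This gives
$$y=\delta_1\xi_1+\cdots+\delta_k\xi_k,$$
where $\delta_j\in\Gamma_{>0}$, the vector $\xi_j\in C$ has integer coordinates, and $x_e(\xi_j)\in N$ for all $e$. Put $s_0=0$ and $s_j=\delta_1+\cdots+\delta_j$. Let $b(s)$, for $0\leq s\leq s_k$, be the continuous path from $b_0$ to $b_*$ with velocity $\xi_j$ on $[s_{j-1},s_j]$. By construction,
\begin{equation}\label{eq:Layers}
x_e(b(s_j))\in N_\Gamma\qquad\text{for }0\leq j\leq k\text{ and every mixed edge }e.
\end{equation}
The path stays in $B$. Indeed, $b(s)-b_0$ and $b_*-b(s)$ both lie in $C\cup\{0\}$, so for any $P\in\Pi$ we have
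$$\|b(s)-b_0\|\leq-2c_P(b(s)-b_0)\leq-2c_P(y)\leq2\|y\|<2\eps.$$

\emph{Step 4: the new complex.}
Let $J$ be one of the points $\{s_j\}$ or one of the intervals $[s_{j-1},s_j]$. For $P\in\Pi$, put
$$P_J=\{(x,s)\in N_\R\times J\mid x\in P(b(s))\}.$$
On $J$, each coordinate of $b(s)$ is an affine function of $s$ with integer slope and constant term in $\Gamma$. So $P_J$ is a $\Gamma$-rational polyhedron for the lattice $N\oplus\Z$, with recession cone $\rec P\times\{0\}$. By Lemma \ref{lem:Deform}(1), its faces are the sets $F_{J'}$ with $F\leq P$ and $J'\leq J$, and $P_J\cap Q_{J'}=(P\cap Q)_{J\cap J'}$. Hence the $P_J$ form a finite complex $\calX$ with support $N_\R\times[0,s_k]$.

Let $H(x,s)=h_{b(s)}(x)$. On $P_J$ this is the definable affine function $\angbra{w_P,x}+c_P(b(s))$, which is invariant under $\rec P_J$. For fixed $x$, the segment $\{x\}\times[0,s_k]$ is a finite union of closed intervals, each contained in some $P_{[s_{j-1},s_j]}$. On such an interval $H$ has slope $c_P(\xi_j)<0$. So $s\mapsto H(x,s)$ is continuous and strictly decreasing. It follows that
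$$G=\{s=0,\ H\leq0\}\ \cup\ \{H=0\}\ \cup\ \{s=s_k,\ H\geq0\}$$
meets each segment $\{x\}\times[0,s_k]$ in exactly one point.

Cut $\calX$ along $H=0$ as in (P2). The set $G$ is the support of a subcomplex of the result. By (P3), this subcomplex projects isomorphically to a finite complete complex $\Pi'$ in $N_\R$. A cell of $\Pi'$ which comes from $P_J$ is $\Gamma$-rational, has recession cone $\rec P$, and lies in $P+D$ by (b). So $\Pi'$ is a $\Sigma$-complex subordinate to $\calU$. For $P\in\Psi$ we have $H=-t<0$ on $P\times\{0\}$, so $P\in\Pi'$.

It remains to list the vertices. By (a), $H$ does not vanish on any $v_J$ with $v$ a vertex of $\Pi$. The other edges of $\calX$ are the $e_{\{s_j\}}$ with $e$ an edge of $\Pi$. If $e$ is not mixed, then $H$ does not vanish on $e_{\{s_j\}}$; here we use (a) and the fact that $H$ is constant on unbounded edges. So by (P2), the vertices of $\Pi'$ are the inner vertices $v$, the points $v(b_*)$ with $v$ outer, and the points $x_e(b(s_j))$. These lie in $N_\Gamma$ by hypothesis, by \eqref{eq:Outer}, and by \eqref{eq:Layers}, respectively.
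\end{proof}

\section{Locally finite completions}\label{sec:Completions}

In \S\ref{subsec:General} we combine Propositions \ref{prop:Fine} and \ref{prop:Vertices} into a general completion theorem. We deduce the remaining theorems of the introduction in \S\ref{subsec:Applications}, and we discuss discrete $\Gamma$ in \S\ref{subsec:Discrete}.

\subsection{The general completion theorem}\label{subsec:General}

Fix an open set $U\subset N_\R(\Sigma)$ and a cover $\calU$ of $U$ by open subsets of $U$. We say that a $\Sigma$-complex satisfies $(\ast)$ if it is subordinate to $\calU$ and locally finite in $U$. We say that we are in the \emph{integral case} if we are in setting (R), the group $\Gamma$ is dense, and the given complex $\Phi$ has its vertices in $N_\Gamma$.

\begin{prop}\label{prop:OneStep}
Let $\Phi$ be a $\Sigma$-complex satisfying $(\ast)$, and let $L\subset U$ be compact. Then there is a $\Sigma$-complex $\Phi'\supset\Phi$ satisfying $(\ast)$ such that $L\subset\bigcup_{P\in\Phi'}\nbar P$. In the integral case, $\Phi'$ can be chosen with vertices in $N_\Gamma$.
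\end{prop}
\begin{proof}
By local finiteness, a compact subset of $U$ meets the closures of only finitely many cells of $\Phi$. Let $L'$ be the union of $L$ and those $\nbar P$, for $P\in\Phi$, which meet $L$. This is a compact subset of $U$. Let $\Psi$ be the finite subcomplex consisting of the cells of $\Phi$ whose closures meet $L'$, together with their faces. The set
$$Z=\bigcup_{P\in\Phi\sdrop\Psi}\nbar P$$
is closed in $U$ and disjoint from $L'$.

Choose a finite subfan $\Sigma_0\subset\Sigma$ which contains the recession cones of $\Psi$ and satisfies $L\subset N_\R(\Sigma_0)$. Proposition \ref{prop:Finite} gives a finite complete fan $\Sigma_1\supset\Sigma_0$ and a finite complete $\Sigma_1$-complex $\Pi\supset\Psi$. The space $N_\R(\Sigma_0)$ is open in both $N_\R(\Sigma)$ and $N_\R(\Sigma_1)$. Hence the sets
$$N_\R(\Sigma_1)\sdrop L\qquad\text{and}\qquad O':=(O\sdrop Z)\cap N_\R(\Sigma_0)\quad\text{for }O\in\calU$$
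form an open cover $\calV$ of $N_\R(\Sigma_1)$. If $P\in\Psi$ and $\nbar P$ meets $L$, then $\nbar P\subset L'$, so $\nbar P$ misses $Z$ and lies in some $O'$. Thus $\Psi$ is subordinate to $\calV$. By Proposition \ref{prop:Fine} we may assume that $\Pi$ is subordinate to $\calV$. In the integral case, by Proposition \ref{prop:Vertices} we may also assume that the vertices of $\Pi$ lie in $N_\Gamma$.

Let $\Theta$ consist of the cells of $\Pi$ whose closures meet $L$, together with their faces. The closures of the finitely many cells of $\Pi$ cover $N_\R(\Sigma_1)$, so those of $\Theta$ cover $L$. For each $Q\in\Theta$, the closure $\nbar Q$ lies in some $O'$. As $\nbar Q$ meets the stratum $N(\rec Q)$, we get $\rec Q\in\Sigma_0$. So $\Theta$ is a finite $\Sigma$-complex which is subordinate to $\calU$ and whose support misses $Z$.

Put $\Phi'=\Phi\cup\Theta$, and take $P\in\Phi$ and $Q\in\Theta$. If $P\in\Psi$, then $P$ and $Q$ are both cells of $\Pi$. Otherwise $P\subset Z$, and they are disjoint. Hence $\Phi'$ is a complex, and it has the required properties.
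\end{proof}

\begin{thm}\label{thm:General}
Work in setting (R) or (D). Every $\Sigma$-complex $\Phi$ satisfying $(\ast)$ is a subcomplex of a $\Sigma$-complex $\nbar\Phi$ satisfying $(\ast)$ such that $\bigcup_{P\in\nbar\Phi}\nbar P=U$. The recession cones of $\nbar\Phi$ are exactly the $\sigma\in\Sigma$ for which $N(\sigma)$ meets $U$. In the integral case, $\nbar\Phi$ can be chosen with vertices in $N_\Gamma$.
\end{thm}
\begin{proof}
Since $U$ is locally compact, Hausdorff, and second countable, there are compact sets $L_1,L_2,\ldots\subset U$ whose interiors cover $U$. Applying Proposition \ref{prop:OneStep} repeatedly gives $\Sigma$-complexes $\Phi\subset\Phi_1\subset\Phi_2\subset\cdots$ satisfying $(\ast)$, such that the closures of the cells of $\Phi_i$ cover $L_i$. In the integral case they all have vertices in $N_\Gamma$. Their union $\nbar\Phi$ is a $\Sigma$-complex subordinate to $\calU$, and the closures of its cells have union $U$.

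Suppose that $Q\in\nbar\Phi$ meets the interior of $L_i$. Then the relative interior of $Q$ meets $L_i\cap N_\R\subset|\Phi_i|$, so $Q\in\Phi_i$ by (P1). As each $\Phi_i$ is locally finite in $U$, so is $\nbar\Phi$.

By \eqref{eq:Closure}, the stratum $N(\sigma)$ meets $U$ if and only if $\sigma\leq\rec P$ for some $P\in\nbar\Phi$. In that case write $\sigma=\rec P\cap u^\perp$ with $u\in(\rec P)^\vee$. The face of $P$ on which $u$ is minimal has recession cone $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Apply Theorem \ref{thm:General} in setting (R) with $\calU=\{U\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Polytopal}]
Apply Theorem \ref{thm:General} in setting (D) with $\F=\R$, the zero fan, and $\calU=\{U\}$.
\end{proof}

\subsection{Toric varieties and open sets}\label{subsec:Applications}

A \emph{$\T$-toric variety} is an integral, separated, flat $K^\circ$-scheme of finite type which contains $\T_K$ as an open subscheme of its generic fiber, such that the translation action extends to an action of $\T$. Suppose that $\Gamma$ is not discrete. By \cite[Theorem 3]{GS}, the normal $\T$-toric varieties are exactly the toric schemes $\calY(\Delta)$, where $\Delta=\Delta(\Psi,\Sigma)$ is a finite $\Gamma$-admissible fan and the vertices of $\Psi$ lie in $N_\Gamma$. An inclusion of fans induces an equivariant open immersion, and $\calY(\Delta)$ is proper over $K^\circ$ if and only if $|\Delta|=N_\R\times\R_{\geq0}$ \cite[Proposition 11.8]{Gubler}.

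\begin{proof}[Proof of Theorem \ref{thm:Toric}]
For discrete $\Gamma$ this is part of \cite[Theorem 1.1]{Fri}. Otherwise $\Gamma$ is dense, and we write the given variety as $\calY(\Delta(\Psi,\Sigma))$ as above. Proposition \ref{prop:Finite} gives a finite complete rational fan $\Sigma'\supset\Sigma$ and a finite complete $\Sigma'$-complex containing $\Psi$. Proposition \ref{prop:Vertices}, with $\calU=\{N_\R(\Sigma')\}$, replaces this complex by a finite complete $\Sigma'$-complex $\Pi'\supset\Psi$ with vertices in $N_\Gamma$. The fan $\Delta(\Pi',\Sigma')$ contains $\Delta(\Psi,\Sigma)$ and has support $N_\R\times\R_{\geq0}$. So $\calY(\Delta(\Pi',\Sigma'))$ is the required completion.
\end{proof}

We turn to Theorem \ref{thm:Decomposition}. As in \cite[\S2.1]{BGK}, a \emph{polyhedron in $N_\R(\Sigma)$} is the closure $S$ of a polyhedron in some stratum $N(\tau)$, and its \emph{faces} are the closures of the faces of the polyhedra $S\cap N(\nu)$. Being \emph{constant towards the boundary} means that near each point of a stratum $N(\nu)$ with $\tau\leq\nu$, the set $S\cap N(\tau)$ coincides with the preimage of $S\cap N(\nu)$ under the projection $N(\tau)\to N(\nu)$. A \emph{decomposition} of $U$ is a family of polyhedra with union $U$ which is closed under taking faces, and in which two members are disjoint or meet in a common face.

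\begin{proof}[Proof of Theorem \ref{thm:Decomposition}]
Let $\nbar\Phi$ be given by Theorem \ref{thm:Main} with $\Phi=\emptyset$ and $\Gamma=\Q$. For $P\in\nbar\Phi$ and $\tau\leq\rec P$, let $P^\tau$ be the closure of $\pi_\tau(P)$. The closure of $N(\tau)$ is itself a tropical toric variety, and \eqref{eq:Closure} applied there gives
$$P^\tau=\bigcup_{\tau\leq\nu\leq\rec P}\pi_\nu(P).$$
These sets are compact, and they form a locally finite family with union $U$. The faces of $\pi_\nu(P)$ are the sets $\pi_\nu(F)$ with $F\leq P$ and $\nu\leq\rec F$, so the family is closed under taking faces.

Suppose that $\nu$ is a face of both $\rec P$ and $\rec Q$, and that $p\in P$ and $q\in Q$ have the same image in $N(\nu)$. Then $p+z=q+z'$ for some $z,z'\in\nu$, and this point is in $P\cap Q$. Thus $\pi_\nu(P)\cap\pi_\nu(Q)=\pi_\nu(P\cap Q)$. It follows that a nonempty intersection $P^\tau\cap Q^{\tau'}$ equals $(P\cap Q)^{\tau''}$, where $\tau''$ is the smallest cone of $\Sigma$ containing $\tau$ and $\tau'$. This is a face of both.

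Finally, write $P=\{x\mid\angbra{u_i,x}\geq\gamma_i\text{ for all }i\}$, and let $\tau\leq\nu\leq\rec P$. All the $u_i$ lie in $\nu^\vee$. The polyhedra $\pi_\tau(P)$ and $\pi_\nu(P)$ are cut out by the inequalities with $u_i\in\tau^\perp$ and $u_i\in\nu^\perp$, respectively. An inequality with $u_i\notin\nu^\perp$ holds on a neighborhood of $N(\nu)$, since $u_i=\infty$ on that stratum. This gives the required condition along $N(\nu)$. If instead $\nu$ is not a face of $\rec P$, then the closed set $P^\tau$ misses $N(\nu)$ and the condition is trivial.
\end{proof}

\subsection{Discrete value groups}\label{subsec:Discrete}

We close by showing that density cannot be omitted from the last assertion of Theorem \ref{thm:Main}, even for finite $\Phi$ and $U=N_\R(\Sigma)$. The example is built on the classical cyclic triangulation of the boundary of a prism, which underlies Sch\"onhardt's polyhedron \cite{Schonhardt}.

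\begin{example}\label{ex:Prism}
Let $\Gamma=\Z$ and $N=\Z^3\times\Z^{n-3}$ with $n\geq3$. In $\R^3$, put $p_1=0$, $p_2=e_1$, $p_3=e_2$, and $q_i=p_i+e_3$, with indices taken modulo $3$. These six points are the only lattice points of their convex hull $R$, a triangular prism. Triangulate $\partial R$ by cutting its three rectangular facets along the diagonals $p_iq_{i+1}$. No triangle contains both $p_{i+1}$ and $q_i$. Let $\Phi$ be the product of this triangulation with the fan of coordinate orthants in $\R^{n-3}$, and let $\Sigma$ be its fan of recession cones. Then $\Phi$ is finite, its vertices are in $N$, and $|\Phi|$ is the boundary of $R\times\R^{n-3}$.

Suppose that $\Phi$ has a completion by pointed polyhedra with vertices in $N$ which is locally finite in $N_\R$. Fix a maximal orthant $\sigma$. Some $n$-dimensional cell $Q$ contains $\conv(p_1,p_2,p_3)\times\sigma$ and meets the interior of $R\times\R^{n-3}$. The interior of $Q$ misses $|\Phi|$, so $Q\subset R\times\R^{n-3}$. The third coordinate attains a positive maximum on $Q$ at a vertex, which must have the form $(q_i,z)$. The segment from $(p_{i+1},0)$ to $(q_i,z)$ lies in $Q\cap|\Phi|$. Let $F\in\Phi$ contain its midpoint. Then $F\cap Q$ is a face of $Q$, so it contains both endpoints. Hence $p_{i+1}$ and $q_i$ lie in a common triangle, a contradiction.
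\end{example}

\end{document}
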